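# Two complete vector fields suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lie algebra of algebraic vector fields on any smooth, geometrically irreducible real affine variety of dimension at least two is generated by two complete vector fields. We prove the same for every connected real or complex semisimple matrix group, which improves the bound three of Jiang and Chen to the optimal value. We also show that, on a smooth affine variety in characteristic zero, every nonzero vector field belongs to a generating pair. For affine space this answers a question of Beldiev and Pogudin.

## 1. Introduction

Throughout, $X$ is a smooth, geometrically irreducible affine variety of dimension $n\ge1$ over a field $k$ of characteristic zero, and $\operatorname{Vect}(X)=\operatorname{Der}_k k[X]$. For $k=\mathbb R$ or $\mathbb C$, a vector field is *complete* if its flow on $X(k)$ exists for all times in $k$.

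### Previous results

- Jiang and Chen [JC1] proved that the algebraic vector fields on a connected real semisimple matrix group are generated by **three** complete fields. They extended this to complex classical groups [JC2], and then to all connected complex semisimple groups [JC3], again with three fields.
- They obtained **two** generators for **compact homogeneous** spaces [JC4].
- Beldiev and Pogudin [BP], improving on Andrist [An] and Beldiev [Be], proved that $\operatorname{Vect}(\mathbb C^n)$, $n\ge2$, is generated by two complete fields. They asked whether $\operatorname{Vect}(\mathbb A^n)$ is *1.5-generated*, meaning that every nonzero element belongs to a generating pair [BP, Problem 1].
- For an arbitrary smooth complex affine variety, Bouaziz [Bo] proved that $\operatorname{Vect}(X)$ is **finitely** generated.

### New results

Our first theorem needs no group structure, homogeneity or compactness.

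**Theorem 1.** *Let $k=\mathbb R$. If $n\ge2$, or if $X(\mathbb R)$ is compact, then $\operatorname{Vect}(X)$ is generated by two complete vector fields. In the remaining case, where $n=1$ and $X(\mathbb R)$ is noncompact, all complete fields lie in one proper subalgebra.*

**Theorem 2.** *Let $G$ be a connected semisimple matrix group over $\mathbb R$ or $\mathbb C$. The Lie algebra of algebraic vector fields on $G$ is generated by two complete algebraic vector fields.*

**Theorem 3.** *Let $k$ be any field of characteristic zero. For every nonzero $V\in\operatorname{Vect}(X)$ there is $W\in\operatorname{Vect}(X)$ with $\operatorname{Lie}\{V,W\}=\operatorname{Vect}(X)$.*

The number two is optimal, since one field generates only a line. The approximation argument in [JC1, §4] uses only completeness and generation. So, for real $G$, Theorem 2 also shows that two flows generate a dense subgroup of $\operatorname{Diff}_0(G)$, and that the controllability result of [JC1] holds with two controls.

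### Method

A polynomial of Razmyslov (§2) makes every Lie subalgebra $L\subseteq\operatorname{Vect}(X)$ a module over a ring of functions built from $L$. We show that for $L=\operatorname{Lie}\{V,W\}$, with $W$ general of high degree, this ring is all of $k[X]$ (§3). The field $W$ may be confined to a suitable submodule. In §4 we use the fields tangent to the level sets of a proper polynomial, all of which are complete. Complex groups need a separate construction (§5).

"General" means "in a nonempty Zariski open set". Such a subset of $\mathbb C^N$ meets every nonempty open subset of $\mathbb R^N$ in a rational point.

In §§2–3, $X\subseteq\mathbb C^m$ is closed, with coordinates $x_1,\dots,x_m$. We write $A=\mathbb C[X]$, $K=\mathbb C(X)$ and $\mathcal V=\operatorname{Vect}(X)$. The only $\mathcal V$-stable ideals of $A$ are $0$ and $A$: at a zero of a nonzero stable ideal, differentiating an element of minimal vanishing order gives a contradiction.

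## 2. Razmyslov's central polynomial

The following proposition is essentially due to Razmyslov [R1, R2]. We include a proof, by his method of alternating variables, of the form we need.

**Proposition 4.** *There is a multilinear noncommutative polynomial $P(t_1,\dots,t_r)$, $r\ge1$, depending only on $n$, with the following properties.*

1. *For $v_1,\dots,v_r\in\mathcal V$, the operator $P(\operatorname{ad}v_1,\dots,\operatorname{ad}v_r)$ on $\mathcal V$ is multiplication by a function $F(v_1,\dots,v_r)\in A$.*
2. *If the $r$-jets at $p$ of a set $S\subseteq\mathcal V$ span the space of all $r$-jets of vector fields at $p$, then $F(v_1,\dots,v_r)(p)\ne0$ for some $v_i\in S$.*
3. *If $F(v_1,\dots,v_r)(p)\neq0$, then the vectors $v_i(p)$ span $T_pX$.*

*Proof.* Let $\mathfrak s=\mathfrak{sl}_{n+1}(\mathbb C)$, with Killing form $\kappa$ and dimension $d=n^2+2n$. Call a multilinear polynomial of positive degree *balanced* if its variables are partitioned into blocks of size $d$ and it alternates in each block. In Step 1, evaluating at elements of $\mathfrak s$ means substituting their adjoint operators on $\mathfrak s$.

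*Step 1: some balanced $Q$ takes the value $c\cdot\mathrm{id}_{\mathfrak s}$ with $c\ne0$.*

Let $e_1,\dots,e_d$ be a basis of $\mathfrak{su}(n+1)$ that is orthonormal for $-\kappa$. In this basis the matrices $\operatorname{ad}e_i$ are real and skew-symmetric. Choose matrix entries $\lambda_i(y)=(\operatorname{ad}y)_{p_iq_i}$ forming a basis of $\mathfrak s^*$. With $E_{pq}$ the matrix units,
$$\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,E_{1p_1}(\operatorname{ad}y_{\pi1})E_{q_1p_2}\cdots(\operatorname{ad}y_{\pi d})E_{q_d1}=\det(\lambda_i(y_j))\,E_{11}.$$
By Burnside's theorem, the matrix units are linear combinations of products of adjoint operators. Expanding them, we find a multilinear polynomial $Q_0(y_1,\dots,y_d;z_1,\dots,z_s)$ with integer coefficients which alternates in $y$ and does not vanish on $\mathfrak s$.

Let $Q_0^*$ be $Q_0$ with every monomial reversed, and put $Q_1=Q_0(y;z)Q_0^*(y';z')$. Write $e=(e_1,\dots,e_d)$, and let $e_I$ run over all $s$-tuples of basis vectors. Then
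$$\sum_IQ_1(e;e_I;e;e_I)=\pm\sum_IQ_0(e;e_I)\,Q_0(e;e_I)^{\mathsf T}\ne0.\tag{1}$$

If $H$ is multilinear and alternates in $y$, then so does
$$\sum_iH(y_1,\dots,[a,[b,y_i]],\dots,y_d;\dots),$$
where $a,b$ are new variables. On $\mathfrak s$ this polynomial equals $\kappa(a,b)H$. Apply this operation to $Q_1$ successively with new pairs $(a_{jl},b_{jl})$, for $1\le j\le s$ and $1\le l\le d-1$. Then alternate over each of the blocks
$$\{a_{j1},\dots,a_{j,d-1},z_j\},\qquad\{b_{j1},\dots,b_{j,d-1},z'_j\}.$$
The result $Q$ is balanced. Substituting $e$ in every block gives $\pm((d-1)!)^s$ times (1). This value commutes with $\operatorname{Ad}SL_{n+1}$, because $\det\operatorname{Ad}=1$. By Schur's lemma it is a nonzero scalar $c$.

*Step 2: for holomorphic vector fields $v_i$ in $n$ variables, $Q(\operatorname{ad}v)$ is an endomorphism of the tangent bundle.*

Use local coordinates $z$ centred at an arbitrary point, and give the monomial field $z^\alpha\partial_i$ degree $|\alpha|-1$. There are $n$ monomial fields of degree $-1$ and $n^2$ of degree $0$. So if $d$ distinct monomial fields include exactly $j$ of degree $-1$, their total degree is at least
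$$-j+(d-j-n^2)=2(n-j)\ge0.$$

Expand the $v_i$ and a further field $y$ in monomials. Only terms of total degree $-1$ contribute to $(Q(\operatorname{ad}v)y)(0)$. Since $Q$ is balanced, this value vanishes whenever $y(0)=0$, which proves the claim.

The value also vanishes for all $y$ if the $v_i(0)$ lie in a hyperplane. Indeed, after a linear change of coordinates $\partial_n$ does not occur in the $v_i$, so $j<n$ in every block.

*Step 3.* Let $E\subseteq\operatorname{End}(\mathbb C^n)$ be the span of the values at the origin of the endomorphisms $Q(\operatorname{ad}v)$. The projective action realizes $\mathfrak s$ by polynomial fields on $\mathbb C^n$ that include all constant fields. So $\mathrm{id}\in E$ by Step 1. Since $E$ is stable under conjugation by $GL_n$, it is either $\mathbb C\,\mathrm{id}$ or $\operatorname{End}(\mathbb C^n)$.

In the first case take $P=Q$. In the second, take a multilinear polynomial $Z$ of positive degree whose values on $n\times n$ matrices are scalar and not all zero; such polynomials exist [Fo, R2]. Put $P=Z(Q,\dots,Q)$, using disjoint sets of variables.

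In both cases $P(\operatorname{ad}v)$ is pointwise scalar and is not identically zero on jets. Its value at a point is multilinear in the $r$-jets of the $v_i$. This gives properties 1 and 2, and the end of Step 2 gives property 3. ∎

Taking the commutator of $\operatorname{ad}v$ with $P(\operatorname{ad}v_1,\dots,\operatorname{ad}v_r)$ gives
$$v\big(F(v_1,\dots,v_r)\big)=\sum_iF(v_1,\dots,[v,v_i],\dots,v_r).\tag{2}$$

## 3. A general second generator

Fix $0\ne V\in\mathcal V$ and an $A$-submodule $M=AU_1+\dots+AU_q$ of $\mathcal V$. For $f\in\mathbb C[x_1,\dots,x_m]^q$, put $W_f=\sum_jf_jU_j$. Let $\Pi_N$ be the space of tuples $f$ of degree at most $N$. By the Leibniz rule,
$$M^V=\sum_{i\ge0}(\operatorname{ad}V)^iM$$
is an $A$-module.

**Theorem 5.** *Assume that*

* **(i)** *$M^V$ has rank $n$;*
* **(ii)** *no nonzero prime ideal of $A$ is stable under both $V$ and $M$;*
* **(iii)** *the set $\{(p,u)\in X\times\mathbb C^q: V(p)=0,\ \sum_ju_jU_j(p)=0\}$ has dimension less than $q$.*

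*Then $\operatorname{Lie}\{V,W_f\}=\mathcal V$ for all large $N$ and general $f\in\Pi_N$.*

### 3.1. Differential polynomials

Let $R=A[u_{j\alpha}:1\le j\le q,\ \alpha\in\mathbb Z_{\ge0}^m]$. Let $R_s$ be the $A$-subalgebra generated by the variables of *order* $|\alpha|\le s$, and put $R_{-1}=A$. Thus $R_s=\mathbb C[X\times J_s]$, where $J_s$ is the vector space with these variables as coordinates.

For $\Phi\in R$, let $\Phi[f]\in A$ be the result of substituting $u_{j\alpha}=\partial^\alpha f_j|_X$. Jets of polynomials can be prescribed arbitrarily, so $\Phi$ is determined by the map $f\mapsto\Phi[f]$.

Extend $v\in\mathcal V$ to a derivation $D_v$ of $R$ by
$$D_vu_{j\alpha}=\sum_iv(x_i)\,u_{j,\alpha+\varepsilon_i},$$
where $\varepsilon_i$ is the $i$-th unit vector. Put $D_W=\sum_ju_{j0}D_{U_j}$. Then
$$(D_v\Phi)[f]=v(\Phi[f]),\qquad(D_W\Phi)[f]=W_f(\Phi[f]).$$

We will repeatedly use the following consequence of the chain rule.

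**(∗)** *Let $D$ be $D_V$ or $D_W$, let $s\ge0$, and let $\Phi\in R_s$. Then $D\Phi$ is an affine function of the variables of order $s+1$, with coefficients in $R_s$. For $|\beta|=s+1$, the coefficient of $u_{j\beta}$ is the coefficient of $\zeta^\beta$ in*
$$\Big(\sum_iD(x_i)\zeta_i\Big)\Big(\sum_{|\alpha|=s}\frac{\partial\Phi}{\partial u_{j\alpha}}\,\zeta^\alpha\Big).$$
*The same holds with $\operatorname{Frac}R_s$ in place of $R_s$.*

For Lie monomials $\omega_1,\dots,\omega_r$ in two letters, there is $\Phi_\omega\in R$ with
$$\Phi_\omega[f]=F\big(\omega_1(V,W_f),\dots,\omega_r(V,W_f)\big).$$
To see this, choose $y_l\in\mathcal V$ and $g_l\in A$ with $\sum_l y_l(g_l)=1$. Then $F(v)=\sum_l(P(\operatorname{ad}v)y_l)(g_l)$. In this expression replace $V,W_f,y_l$ by $D_V,D_W,D_{y_l}$.

Each $\Phi_\omega$ is homogeneous in $u$, of degree the number of occurrences of the second letter. If that number is zero then $\Phi_\omega=0$, because $\operatorname{ad}V$ kills $V\neq0$.

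Let $\mathcal F$ be the linear span of all the $\Phi_\omega$. By (2), it is stable under $D_V$ and $D_W$.

### 3.2. Nonvanishing

The first lemma is a variant of the cyclic vector lemma for differential modules.

**Lemma 6.** $\mathcal F\ne0$.

*Proof.* Choose a transcendence basis $z_1,\dots,z_n\in A$ of $K$. For $y\in\mathcal V$ put
$$\jmath(y)=\big(\partial_z^\gamma(y(z_i))\big)_{i,\,|\gamma|\le r}\in K^\ell.$$
At a general point this vector is the $r$-jet of $y$. By the Leibniz rule there is a matrix $\Gamma$ over $K$ with
$$\jmath([V,y])=V(\jmath(y))+\Gamma\jmath(y).$$

Put $\Omega=\operatorname{Frac}R$, and let $\nabla=D_V+\Gamma$ act on $\Omega^\ell$. There is $w\in(K\otimes_AR)^\ell$ with $w[f]=\jmath(W_f)$, and then
$$(\nabla^iw)[f]=\jmath\big((\operatorname{ad}V)^iW_f\big).$$
Let $S$ be the $\Omega$-span of all the $\nabla^iw$. It is $\nabla$-stable.

Let $b_1,\dots,b_t$ be the reduced echelon basis of $S$, and let $s\ge-1$ be minimal such that all its entries lie in $\operatorname{Frac}R_s$. Write $\nabla b_i=\sum_l c_{il}b_l$. The entries in pivot columns are $0$ or $1$, so each $c_{il}$ is an entry of $\Gamma b_i$. Hence $D_Vb_i$ also has entries in $\operatorname{Frac}R_s$.

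If $s\ge0$, then (∗) and $V\neq0$ show that no entry of any $b_i$ depends on a variable of order $s$. This contradicts minimality. So $S=\Omega\otimes_KS_0$ for a subspace $S_0\subseteq K^\ell$.

The vectors $\nabla^iw$ satisfy the $K$-linear equations of $S_0$. Substituting arbitrary $f$ gives $\jmath(M^V)\subseteq S_0$. By (i), $M^V\supseteq a\mathcal V$ for some nonzero $a\in A$. At a general point, the fields in $a\mathcal V$ have arbitrary $r$-jets. Hence $S_0=K^\ell$.

Therefore some $\ell$ of the vectors $\nabla^iw$ have nonzero determinant. So for suitable $f$ and $p$, the $r$-jets at $p$ of the fields $(\operatorname{ad}V)^iW_f$ span all $r$-jets. Now apply Proposition 4(2). ∎

**Lemma 7.** *For some $s$ there are $\Phi_1,\dots,\Phi_t\in\mathcal F\cap R_s$, homogeneous of positive degrees in $u$, whose common zero set in $X\times J_s$ has dimension less than $\dim J_s$.*

*Proof.* Let $\mathfrak a=\mathcal FR$ and $\mathfrak a_s=\mathfrak a\cap R_s$. It suffices to show that some $\mathfrak a_s$ has height greater than $n$, where the unit ideal has infinite height. We then take finitely many $\Phi_\omega$ generating an ideal that contains $\mathfrak a_s$, and enlarge $s$.

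Suppose not. The heights of the $\mathfrak a_s$ are nondecreasing, so they equal some $h\le n$ for all large $s$. For such $s$, let $\mathcal S_s$ be the set of ideals $\mathfrak pR$, where $\mathfrak p\supseteq\mathfrak a_s$ is a prime of $R_s$ of height $h$. This set is finite and nonempty.

We have $\mathcal S_{s+1}\subseteq\mathcal S_s$. Indeed, if $\mathfrak q\supseteq\mathfrak a_{s+1}$ is a prime of height $h$, then $(\mathfrak q\cap R_s)R_{s+1}$ is a prime of height at least $h$ inside $\mathfrak q$, so it equals $\mathfrak q$.

Choose $\mathfrak P$ belonging to $\mathcal S_s$ for all large $s$. It is a minimal prime over $\mathfrak a$. For $D=D_V$ or $D_W$, consider the homomorphism
$$R\to(R/\mathfrak P)[[t]],\qquad\Phi\mapsto\sum_i D^i\Phi\,t^i/i!.$$
Its kernel is a prime between $\mathfrak a$ and $\mathfrak P$, so it equals $\mathfrak P$. Thus $\mathfrak P$ is stable under $D_V$ and $D_W$.

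By (iii), the elements $D_Vx_i$ and $D_Wx_i$ generate an ideal of $R_0$ of height greater than $n$. So we may fix $D\in\{D_V,D_W\}$ with $Dx_i\notin\mathfrak P$ for some $i$.

Now let $s\ge-1$ be minimal such that $\mathfrak p=\mathfrak P\cap R_s$ generates $\mathfrak P$. Suppose $s\ge0$. For $\Phi\in\mathfrak p$ we have $D\Phi\in\mathfrak pR$, so the product in (∗) vanishes in the domain $(R_s/\mathfrak p)[\zeta]$. Its first factor does not vanish there. Hence $\mathfrak p$ is stable under every $\partial/\partial u_{j\alpha}$ with $|\alpha|=s$. By Taylor's formula, $\mathfrak p$ contains the coefficients of each of its elements with respect to these variables. So $\mathfrak p$ is generated by $\mathfrak p\cap R_{s-1}$, contrary to minimality.

Thus $\mathfrak P=\mathfrak pR$ for a prime $\mathfrak p$ of $A$, and $\mathfrak p\ne0$ by Lemma 6. This prime is stable under $V$. It is also stable under every $U_j$, since $D_Wa=\sum_ju_{j0}U_j(a)$ for $a\in A$. This contradicts (ii). ∎

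### 3.3. Behaviour at infinity

**Lemma 8.** *Let $\Phi_1,\dots,\Phi_t$ be as in Lemma 7. For all large $N$ and general $f\in\Pi_N$, the functions $\Phi_i[f]$ have no common zero, and $A$ is a finite module over $\mathbb C[\Phi_1[f],\dots,\Phi_t[f]]$.*

*Proof.* We will find an integer $e$, independent of $N$, such that for large $N$ and general $f\in\Pi_N$,
$$\max_i|\Phi_i[f](x)|\ge c\,\|(1,x)\|^{N-s-e}\qquad(x\in X)\tag{3}$$
with $c=c(f)>0$. This excludes common zeros. For $N>s+e$ it also shows that $(\Phi_i[f])_i:X\to\mathbb C^t$ is proper in the classical topology. A morphism of complex affine varieties with this property is finite, so (3) proves the lemma.

*Homogeneous jets.* Let $N\ge s$. Let $\tilde f(\xi_0,\dots,\xi_m)$ be the homogenization of $f$ to degree $N$, and put
$$\eta_f(\xi)=\big(\partial^\beta\tilde f_j(\xi)\big)_{j,\,|\beta|=s}.$$
This vector lies in a space $J'$ with $\dim J'=\dim J_s$, and it is homogeneous of degree $N-s$ in $\xi$. For each $\xi\ne0$, the map $f\mapsto\eta_f(\xi)$ is onto $J'$. This is clear at $(1,0,\dots,0)$, and follows elsewhere by a linear change of variables.

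By Euler's identity, $\partial_0^{s-|\alpha|}\partial^\alpha\tilde f_j(1,x)$ equals
$$\prod_{i=|\alpha|}^{s-1}(N-i)\cdot\partial^\alpha f_j(x)$$
plus a combination of the $\partial^{\alpha'}f_j(x)$ with $|\alpha|<|\alpha'|\le s$, whose coefficients are polynomials in $N$ and $x$. Put $\Lambda=\mathbb C\setminus\{0,\dots,s-1\}$. Inverting this triangular system gives an invertible matrix $T(\lambda,x)$, regular on $\Lambda\times\mathbb C^m$, with
$$(\partial^\alpha f_j(x))_{j,\,|\alpha|\le s}=T(N,x)\,\eta_f(1,x).$$

*A general $f$ avoids the closure of the zero set.* Put $\Psi_i(\lambda,x,\eta)=\Phi_i(x,T(\lambda,x)\eta)$. It is homogeneous in $\eta$ of some degree $d_i\ge1$. By Lemma 7, the common zero set of the $\Psi_i$ in $\Lambda\times X\times J'$ has dimension at most $\dim J'$.

Let $\bar X\subseteq\mathbb P^m$ be the closure of $X$, and let $C$ be the closure of this zero set in $\Lambda\times\bar X\times J'$. Then $C$ is invariant under scaling of $\eta$, and $\dim C\le\dim J'$. Hence all but finitely many fibres $C_\lambda$ have dimension less than $\dim J'$. For large $N$, the set
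$$\{(f,[\xi])\in\Pi_N\times\bar X:([\xi],\eta_f(\xi))\in C_N\}$$
therefore has dimension at most $\dim C_N+\dim\Pi_N-\dim J'<\dim\Pi_N$. So for general $f$,
$$([\xi],\eta_f(\xi))\notin C_N\quad\text{for all }[\xi]\in\bar X.\tag{4}$$

*A uniform exponent.* Let $H_l(\lambda,\xi,\eta)$ be finitely many equations defining $C$, homogeneous in $\xi$. Let $\hat X\subseteq\mathbb C^{m+1}$ be the cone over $\bar X$. Choose $a\ge0$ such that the functions
$$\tilde\Psi_i=\xi_0^a\,\Psi_i(\lambda,\xi_1/\xi_0,\dots,\xi_m/\xi_0,\eta)$$
extend regularly to $\Lambda\times\hat X\times J'$. Each $\xi_0H_l$ vanishes on their common zero set. By the Nullstellensatz,
$$(\xi_0H_l)^e=\sum_iG_{li}\tilde\Psi_i$$
for some integer $e$ and regular functions $G_{li}$. These do not depend on $N$.

Fix $N$ and $f$ satisfying (4). Evaluate at $(N,\xi,\eta_f(\xi))$, with $\xi$ in the compact set $\{\xi\in\hat X:\|\xi\|=1\}$. There the $G_{li}$ are bounded, and $\max_l|H_l|$ is bounded away from zero. Hence
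$$\max_i|\tilde\Psi_i(N,\xi,\eta_f(\xi))|\ge c\,|\xi_0|^e.$$
For $x\in X$, put $\tau=\|(1,x)\|\ge1$ and $\xi=(1,x)/\tau$. Then
$$\Phi_i[f](x)=\tau^{d_i(N-s)+a}\,\tilde\Psi_i(N,\xi,\eta_f(\xi)),$$
and (3) follows. ∎

### 3.4. Birationality

**Lemma 9.** *For all large $N$ and general $f\in\Pi_N$, the functions $\Phi[f]$, $\Phi\in\mathcal F$, generate the field $K$ over $\mathbb C$.*

*Proof.* Take $0\ne\Phi\in\mathcal F$. It lies in $R_s\setminus R_{s-1}$ for some $s\ge0$. Choose indices with $|\alpha|=s$ and
$$\Theta=V(x_i)\,\partial\Phi/\partial u_{j\alpha}\ne0.$$
Iterating (∗) shows that, wherever $\Theta\ne0$, the element $D_V^l\Phi$ is a nonconstant affine function of the variables of order $s+l$, for every $l\ge1$. Put $s'=s+2n+1$. The conditions
$$\Theta(x,u)\ne0,\qquad(D_V^l\Phi)(x,u)=(D_V^l\Phi)(x',u')\quad(1\le l\le2n+1)$$
therefore define a set of codimension $2n+1$ in $(X\times J_{s'})^2$.

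For $N\ge2s'+1$, the $s'$-jets of $f\in\Pi_N$ at any two distinct points can be prescribed independently. So the triples $(f,x,x')$ with $x\ne x'$ whose jets satisfy these conditions form a set of dimension at most $\dim\Pi_N-1$.

Thus, for general $f$, the functions $(D_V^l\Phi)[f]$ separate the points of the nonempty open set $\{\Theta[f]\ne0\}$. In characteristic zero, an injective morphism is birational onto the closure of its image. ∎

### 3.5. Proofs of Theorems 5 and 3

*Proof of Theorem 5.* Take $f$ as in Lemmas 8 and 9, and put
$$L=\operatorname{Lie}\{V,W_f\},\qquad B=\{a\in A:aL\subseteq L\}.$$
Then $B$ is a subalgebra of $A$. It is $L$-stable, because $v(a)y=[v,ay]-a[v,y]$. By Proposition 4(1), it contains $\Phi[f]$ for every $\Phi\in\mathcal F$.

By Lemmas 8 and 9, $A$ is a finite $B$-module with the same fraction field as $B$. So the conductor $I=\{a\in A:aA\subseteq B\}$ is a nonzero ideal of $A$. It is $L$-stable, because $v(a)a'=v(aa')-a\,v(a')$.

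By Lemma 8 and Proposition 4(3), $L$ spans every tangent space. Nakayama's lemma gives $AL=\mathcal V$. Hence $I$ is $\mathcal V$-stable, so $I=A$. Thus $B=A$ and $L=AL=\mathcal V$. ∎

*Proof of Theorem 3.* Over $\mathbb C$, apply Theorem 5 with $M=\mathcal V$. Conditions (i) and (ii) are immediate. The set in (iii) has dimension at most $(n-1)+(q-n)<q$.

In general, $X$ and $V$ are defined over a finitely generated subfield $k_0\subseteq k$, which we embed in $\mathbb C$. Take the $U_j$ defined over $k_0$, and take $f$ with rational coefficients. Both $\operatorname{Vect}(X)$ and $\operatorname{Lie}\{V,W_f\}$ commute with field extension. So their equality over $\mathbb C$ gives equality over $k_0$, and then over $k$. ∎

## 4. Complete generators on real varieties

Let $X\subseteq\mathbb A^m$ be closed and defined over $\mathbb R$, with $n\ge2$. We apply §3 to its complexification. Zero sets and critical points are taken in $X(\mathbb C)$.

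For a real polynomial $\rho$, let
$$M_\rho=\{v\in\mathcal V:v(\rho)=0\}.$$
This module has finitely many real generators. It contains all the fields $v(\rho)w-w(\rho)v$, so its values at a noncritical point $p$ of $\rho|_X$ fill the hyperplane $\ker d_p\rho$.

Call $\rho$ *coercive* if it is nonconstant and its top-degree form is positive definite on $\mathbb R^m$. Its real level sets are then compact, so every real field in $M_\rho$ is complete. Among the real polynomials of degree at most $2l$, where $l\ge1$, the coercive ones contain a nonempty open set. So a general polynomial of this degree can be chosen coercive.

**Proposition 10.** *Let $V$ be a real algebraic vector field whose zero set $Z$ has codimension at least two. There is a complete real algebraic field $W$ with $\operatorname{Lie}\{V,W\}=\operatorname{Vect}(X)$.*

*Proof.* Fix $l$ with $2l\ge n+1$. Polynomials of degree at most $2l$ realize every $(n+1)$-jet of a function at every point of $X$. So a general such $\rho$ has the following properties.

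* **(a)** $\rho|_X$ has finitely many critical points, none of them in $Z$.
* **(b)** $V\rho,V^2\rho,\dots,V^{n+1}\rho$ have no common zero outside $Z$.
* **(c)** $d\rho\wedge d(V\rho)\not\equiv0$ on $X$.

For (a), criticality at a given point imposes $n$ independent linear conditions, and we count dimensions. Near a point outside $Z$ there are local coordinates with $V=\partial/\partial z_1$. So the vanishing in (b) imposes $n+1$ independent linear conditions at that point, which gives (b). The jet of $z_2+z_1^2$ shows that the open condition (c) is nonempty.

Choose such a $\rho$ real and coercive. We check the hypotheses of Theorem 5 for $M=M_\rho$, with real generators $U_1,\dots,U_q$.

(i) The module $M$ has rank $n-1$. For $U\in M$ we have $[V,U]\rho=-U(V\rho)$, and by (c) this is nonzero for some $U$. So $M^V$ has rank $n$.

(ii) Suppose $Y\subsetneq X$ is a nonempty irreducible closed subvariety whose ideal is stable under $V$ and $M$. If $Y$ consists of critical points, it is a single point at which $V$ vanishes, contrary to (a). Otherwise $T_pY\supseteq\ker d_p\rho$ at a general $p\in Y$. Then $Y$ is a hypersurface on which $\rho$ is constant, and $V^i\rho$ vanishes on $Y$ for all $i\ge1$. Since $Y\not\subseteq Z$, this contradicts (b).

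(iii) By (a), the $U_j(p)$ span a space of dimension $n-1$ at each $p\in Z$. So the set in (iii) has dimension at most $(n-2)+q-(n-1)<q$.

Theorem 5 with a real $f$ gives a real field $W=W_f\in M_\rho$, which is complete. Since $V$ and $W$ generate $\mathcal V$ over $\mathbb C$, they generate $\operatorname{Vect}(X)$ over $\mathbb R$. ∎

**Lemma 11.** *There is a complete real algebraic vector field with finitely many zeros in $X(\mathbb C)$.*

*Proof.* Choose a coercive $\rho$ with finitely many critical points on $X$. Since $n\ge2$, some coordinate function $\psi$ satisfies $d\rho\wedge d\psi\not\equiv0$ on $X$. Let $U_1,\dots,U_q$ be real generators of $M_\rho$.

For a large integer $N$ and a large constant $c$, the polynomial $\sigma=\rho^N+\psi+c$ is coercive and satisfies
$$\sigma\ge1+\sum_j|U_j\psi|\quad\text{on }X(\mathbb R).$$
Let $E$ be the real span of the $U_j$ and of finitely many real generators of $M_\sigma$. Since $U_j\sigma=U_j\psi$, every $V\in E$ satisfies $|V\sigma|\le C_V\,\sigma$ on $X(\mathbb R)$. By Gronwall's inequality, trajectories stay in compact sets for bounded times. So every $V\in E$ is complete.

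The values of $E\otimes\mathbb C$ span $T_pX$ wherever $d\rho\wedge d\sigma=d\rho\wedge d\psi$ is nonzero. The remaining points form a set of dimension at most $n-1$. At each of them, apart from the finitely many critical points of $\rho$, the values span a space of dimension at least $n-1$. Hence
$$\dim\{(p,V)\in X(\mathbb C)\times(E\otimes\mathbb C):V(p)=0\}\le\dim E,$$
and a general $V\in E$ has finitely many zeros. ∎

*Proof of Theorem 1.* For $n\ge2$, combine Lemma 11 and Proposition 10. If $X(\mathbb R)$ is compact, all fields are complete and Theorem 3 applies.

Suppose $n=1$ and $X(\mathbb R)$ is noncompact. The smooth projective model of $X$ then has a real point $p\notin X$. In a local parameter $t$ at $p$, a nonzero field has the form $g(t)\partial_t$ with $g$ meromorphic. If $\operatorname{ord}_0g\le0$, then $\int dt/g$ converges at $0$, so a trajectory reaches $p$ in finite positive or negative time. Thus every complete field is regular and vanishes at $p$. Such fields form a subalgebra. It is proper because some function in $\mathbb R[X]$ has a pole at $p$. ∎

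*Proof of Theorem 2 over $\mathbb R$.* A connected semisimple matrix group $G\subseteq GL(\mathbb V)$ lies in $SL(\mathbb V)$. Semisimple Lie algebras of matrices are algebraic, by Chevalley's theorem. So the Zariski closure $X$ of $G$ in $\operatorname{End}(\mathbb V)$ is a connected algebraic group with the same Lie algebra, and $G$ is the identity component of $X(\mathbb R)$.

By Zariski density, the vector fields on $G$ with polynomial matrix entries are exactly the restrictions of elements of $\operatorname{Vect}(X)$. These are the algebraic vector fields of [JC1]. If $G$ is nontrivial then $\dim X\ge3$, and Theorem 1 applies. ∎

## 5. Complex semisimple groups

Let $G$ be a nontrivial connected complex semisimple group, with Lie algebra $\mathfrak g$ and Killing form $\kappa$. Put $A=\mathbb C[G]$ and $\mathcal V=\operatorname{Vect}(G)$. For $y\in\mathfrak g$, let $L_y(x)=xy$ and $R_y(x)=yx$. These fields form commuting subalgebras $\mathfrak g_L$ and $\mathfrak g_R$. Since $\mathcal V$ is a rational $G\times G$-module, a subalgebra containing both is stable under left and right translations.

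Fix a maximal torus $T$ with Lie algebra $\mathfrak t$. Take an $\mathfrak{sl}_2$-triple $(e,h,e')$ such that $e$ has a nonzero component in every simple ideal. The adjoint orbit of $e$ is irreducible and spans $\mathfrak g$. After conjugating the triple, we may therefore assume that every root component $e_\alpha$ of $e$ is nonzero.

Put $\delta=L_e$ and $\delta'=L_{e'}$. Let $A_+$ and $A_-$ be the spans of the eigenfunctions of $L_h$ with positive and with negative eigenvalues. Put $\mathcal P=A_+\cap\ker\delta^2$.

The next proof adapts the compatible pairs method of Kaliman and Kutzschebauch [KK].

**Lemma 12.** *The spaces $\mathfrak g_L$, $\mathfrak g_R$ and $\mathcal P\delta$ generate $\mathcal V$.*

*Proof.* Let $\mathcal L$ be the algebra they generate. Right translation by a Weyl element of the triple shows that $\mathcal L$ also contains $\mathcal P'\delta'$, where $\mathcal P'=A_-\cap\ker\delta'^2$.

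First, products of an element of $\ker\delta$ and an element of $\ker\delta'$ span $A$. Indeed, every representation of $G$ is spanned by vectors $e'^iw$ with $ew=0$, and
$$x\,e'^iw=(\operatorname{Ad}_xe')^i\,xw.$$
The entries of $\operatorname{Ad}_xe'$ lie in $\ker\delta'$, and those of $xw$ lie in $\ker\delta$.

By $\mathfrak{sl}_2$-theory, $I=A_+\cap\ker\delta$ is an ideal of $\ker\delta$, and $I'=A_-\cap\ker\delta'$ is an ideal of $\ker\delta'$. Both are nonzero and stable under left translations. So the span of $II'$ is a nonzero ideal of $A$ stable under left translations. It therefore equals $A$.

Put $a(x)=\kappa(e,\operatorname{Ad}_xh)$. Then $L_ha=\delta^2a=\delta'^2a=0$. For $\varphi\in I$ and $\psi\in I'$ we thus have $\varphi,a\varphi\in\mathcal P$ and $\psi,a\psi\in\mathcal P'$. Hence $\mathcal L$ contains
$$[\varphi\delta,a\psi\delta']-[a\varphi\delta,\psi\delta']=\varphi\psi\,Y,\qquad Y=\delta(a)\delta'+\delta'(a)\delta.$$
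So $\mathcal L$ contains $AY$ and all its translates. We have $Y(1)=2\kappa(e,e')e\ne0$, and the orbit of $e$ spans $\mathfrak g$. So the translates of $Y$ span every tangent space. By Nakayama's lemma, $\mathcal L=\mathcal V$. ∎

*Proof of Theorem 2 over $\mathbb C$.* Write $A=\bigoplus_EE^*\otimes E$, summed over the irreducible representations, where $\xi\otimes w$ is the function $x\mapsto\langle\xi,xw\rangle$. Then $\mathcal P=\bigoplus_EE^*\otimes E^\flat$, where $E^\flat$ is the kernel of $e^2$ in the sum of the positive eigenspaces of $h$ on $E$.

The algebra $\mathcal V$ is finitely generated, by Theorem 3 or by [Bo]. So in Lemma 12 we may replace $\mathcal P$ by a finite sum
$$\mathcal P_0=\bigoplus_{E\in\mathcal E}E^*\otimes E^\flat.$$

*The generators.* Since $h$ is conjugate to an element of $\mathfrak t$,
$$\dim E^\flat\le\dim E-\dim\ker(h|_E)\le\dim E-\dim E^T.$$
So, given a basis $(w_{E,i})_i$ of $E^\flat$, we can choose equally many linearly independent $T$-weight vectors $\xi_{E,i}\in E^*$, all of nonzero weight. Put
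$$f=\sum_{E\in\mathcal E}\sum_i\xi_{E,i}\otimes w_{E,i}.$$
By the Jacobson density theorem, the enveloping algebra $\mathcal U(\mathfrak g_R)$ maps onto $\prod_{E\in\mathcal E}\operatorname{End}(E^*)$. Hence $\mathcal U(\mathfrak g_R)f=\mathcal P_0$.

Choose $H,H'\in\mathfrak t$ such that $\operatorname{ad}(R_H+L_{H'})$ has distinct eigenvalues on distinct $T\times T$-weight spaces of $\mathcal V$. This excludes only countably many hyperplanes. Define
$$W_1=R_H+L_{H'},\qquad W_2=R_e+(1+f)L_e.$$

*Completeness.* The flow of $W_1$ is $x\mapsto\exp(tH)\,x\exp(tH')$. Since $\delta^2f=0$, the curve $\exp(te)\,x\exp(s(t)e)$ is a trajectory of $W_2$ provided that
$$\dot s=1+f(\exp(te)x)+s\cdot(\delta f)(\exp(te)x),\qquad s(0)=0.$$
This is a linear equation with entire coefficients, so its solution is entire. Thus $W_2$ is complete.

*Generation.* Let $\mathcal L=\operatorname{Lie}\{W_1,W_2\}$. By the Vandermonde argument of Kuranishi [Ku], applied to $\operatorname{ad}W_1$, the algebra $\mathcal L$ contains the weight components of each of its elements.

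Every component of $fL_e$, and every $R_{e_\alpha}$, has nonzero weight under left translation by $T$. Hence each $L_{e_\alpha}$ is a weight component of $W_2$. Root vectors generate $\mathfrak g$, so $\mathfrak g_L\subseteq\mathcal L$.

It follows that $R_e+fL_e\in\mathcal L$. The operator $\operatorname{ad}L_h$ kills $R_e$, while $fL_e$ is a sum of its eigenvectors with positive eigenvalues. So $R_e$ and $fL_e$ both lie in $\mathcal L$. The weight components of $R_e$ generate $\mathfrak g_R$, so $\mathfrak g_R\subseteq\mathcal L$.

Finally, $[R_y,\varphi L_e]=(R_y\varphi)L_e$. So $\mathcal L$ contains $(\mathcal U(\mathfrak g_R)f)L_e=\mathcal P_0\delta$. By the choice of $\mathcal P_0$, we conclude that $\mathcal L=\mathcal V$. ∎
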